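\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eq}[1]{(\ref{#1})}
\newcommand{\dd}{{\rm d}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\ave}[1]{\left\langle #1 \right\rangle}
\newcommand{\bvec}{{\boldsymbol b}}
\newcommand{\evec}{{\boldsymbol e}}
\newcommand{\fvec}{{\boldsymbol f}}
\newcommand{\hvec}{{\boldsymbol h}}
\newcommand{\kvec}{{\boldsymbol k}}
\newcommand{\Kvec}{{\boldsymbol K}}
\newcommand{\qvec}{{\boldsymbol q}}
\newcommand{\rvec}{{\boldsymbol r}}
\newcommand{\yvec}{{\boldsymbol y}}
\newcommand{\zvec}{{\boldsymbol z}}
\newcommand{\ellvec}{{\boldsymbol \ell}}
\newcommand{\Avec}{{\boldsymbol{\mathcal A}}}
\newcommand{\tf}{t_{\rm f}}
\newcommand{\thard}{t_{\rm hard}}
\newcommand{\xh}{x_{\rm h}}
\newcommand{\xb}{\bar{x}_{\rm h}}

\title{On coherent medium-induced gluon radiation at small momentum imbalance}
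\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We derive the soft gluon spectrum induced by a nuclear target in hard forward $1\to n$ processes mediated by gluon exchange. The momentum imbalance of the final particles may be as small as the saturation scale, and the gluon formation time may be shorter or longer than the hard production time. For cross sections integrated over the imbalance, the leading-power spectrum is obtained in closed form, at finite $N_c$ and to all orders in opacity. It contains two terms in addition to the known one. The first arises when different scattering centers supply the hard gluon in the amplitude and in its conjugate. It has a new color factor, quadratic in the Casimir charges, and contributes to the average energy loss at the same power as the known term. The second is universal and bounded. At fixed imbalance, the known color rule for the leading logarithm holds with medium-dependent color probabilities, which we calculate.}

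\begin{document}
\maketitle

\section{Introduction and summary}

A fast parton which undergoes a hard, small angle scattering in a nucleus radiates differently than in a proton. The difference is dominated by gluons formed over times $\tf$ much larger than the target length $L$, and leads to an energy loss proportional to the parton energy~\cite{APS,PAK,MPP}. This fully coherent energy loss has been used to describe quarkonium suppression in proton-nucleus collisions~\cite{AP}.

Its dependence on the hard process has been worked out in several steps. Liou and Mueller obtained the leading logarithm of the spectrum for $g\to q\bar q$ and $q\to qg$, at large $N_c$ and equal energy sharing~\cite{LM}. Peign\'e and Kolevatov treated $q\to qg$ and $g\to gg$ for any energy sharing, and conjectured a color rule for all $1\to n$ processes~\cite{PK}. Jackson, Peign\'e and Watanabe proved this rule and derived the spectrum beyond logarithmic accuracy, at finite $N_c$ and for any $n$~\cite{JPW}. The general results of Refs.~\cite{PK,JPW} rest on two assumptions. First, one and the same scattering center takes part in the hard process in the amplitude and in its conjugate. In Ref.~\cite{PK} this is ensured by choosing the momentum imbalance $\qvec$ of the final partons much larger than the saturation scale $Q_s$. But the imbalance is distributed as $\dd^2\qvec/\qvec^2$, so that the region $|\qvec|\sim Q_s$ is not power suppressed in an inclusive cross section. Second, $\tf$ is taken much larger than the hard production time $\thard$.

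In the present study both assumptions are removed. Our main result is the spectrum \eq{main} for a cross section integrated over the imbalance. It is complete at leading power, and holds for any $n$, any $N_c$, arbitrary final masses and all orders in opacity. It is the sum of three terms, the first of which is the spectrum of Ref.~\cite{JPW}. The second is an exchange term involving two scattering centers. When a parton in the color representation $R$ turns into a system in the representation $R'$, its color factor is
\be
\label{rule-intro}
\tfrac12\left[(C_{R'}-C_R)^2-N_c^2\right]\, ,
\ee
to be compared with $C_R+C_{R'}-N_c$ for the first term. The exchange term carries no logarithm of the gluon energy, but contributes to the average energy loss at the same order $\alpha_s Q_s/K$ as the first term, $K$ being the hard scale. It multiplies the average loss by $1-\rho/4$ for $g\to{\rm octet}$ and by $1+\rho N_c^2/4$ for $q\to q\gamma$, where $\rho\leq1$ is a ratio of two Coulomb logarithms. The third term accounts for gluons with $\tf\lesssim\thard$. It does not depend on color representations and lies between $0$ and $\frac{11}{6}N_c\alpha_s/\pi$. We also obtain the leading logarithm at any fixed imbalance $|\qvec|\ll K$. For $q\to qg$, the factor $4/5$ of Refs.~\cite{LM,PK} becomes a function of $|\qvec|/Q_s$ which tends to 1 at small $|\qvec|$.

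Part of the new terms is implicit in intermediate formulas of Ref.~\cite{LM}, at large $N_c$, and was dropped there as non-logarithmic. This will provide a check. Our amplitude builds on the leading-power factorization of nearly balanced jets~\cite{DMXY,BKK}. The emission vertex needed for $\tf\lesssim\thard$ is known from the evolution of gluon distributions~\cite{BT} and from dijet production in deep inelastic scattering~\cite{CISY}. We work at first order in $\alpha_s$, in a Gaussian medium without small-$x$ evolution, and do not consider processes where the target supplies a quark.

In section~\ref{sec:amp} we describe the setup and derive the radiation amplitude. The spectrum integrated over the imbalance is derived, checked and interpreted in section~\ref{sec:int}. The case of fixed imbalance is treated in section~\ref{sec:fixed}.

\section{Forward $1\to n$ production}
\label{sec:amp}

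\subsection{Setup and review of previous studies}

A massless parton of energy $E$ (in the target rest frame) and color representation $R$ turns into $n$ particles, labelled by $l$, with energy fractions $x_l\sim{\cal O}(1)$, transverse momenta $\Kvec_l$ and masses $m_l$. Their transverse masses and their total invariant mass $M$ are all of order $K\gg Q_s$, and the angles between them are of order $K/E$. A compact heavy quark pair may count as one particle. The imbalance is $\qvec=\sum_l\Kvec_l$. The radiated gluon has energy $\omega=xE$, with $x\ll1$, and transverse momentum $\kvec$. The two time scales of the problem are
\be
\thard=\frac{2E}{M^2}\, ,\qquad \tf=\frac{2\omega}{\kvec^2}\, .
\ee
We take $E\to\infty$ at fixed $x$, so that both are much larger than $L$. Their ratio is arbitrary.

In the gauge $A^+=0$ the target is described by a field $A^a(t,\yvec)\equiv gA^{-a}$, where $t=y^+/2$ runs from $0$ to $L$ in the medium. Independent screened Coulomb scatterings correspond to a Gaussian ensemble~\cite{MV} with
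\be
\label{gauss}
\ave{A^a(t,\yvec)A^b(t',\yvec')}=\frac{\delta^{ab}\,\delta(t-t')}{N_c\lambda_g}\int\dd^2\ellvec\,V(\ellvec)\,e^{i\ellvec\cdot(\yvec-\yvec')}\, ,\qquad V(\ellvec)=\frac{\mu^2}{\pi(\ellvec^2+\mu^2)^2}\, ,
\ee
where $\lambda_g$ is the gluon mean free path. A dipole of size $z$ and charge $C_R$ has the $S$-matrix $e^{-C_R\Gamma(z)}$, and we denote that of a gluon dipole by $S$:
\be
\Gamma(z)=\frac{L}{N_c\lambda_g}\int\dd^2\ellvec\,V(\ellvec)\left(1-e^{i\ellvec\cdot\zvec}\right)\, ,\qquad S(z)=e^{-N_c\Gamma(z)}\, .
\ee
We assume $L\gg\lambda_g$ and define $Q_s$ by $N_c\Gamma(2/Q_s)=1$. The medium-induced spectrum is the number of gluons per hard event, minus the same quantity for a dilute target. For the latter, cross sections are taken at first order in the density $1/\lambda_g$. Collinear divergences are regulated in the same way for both targets.

The hard process is specified by the tree amplitude $H^a_j$ for absorbing an on-shell target gluon of color $a$ and linear polarization $j=1,2$. It maps the color space of the incoming parton to that of the final particles. Let $T_R$, $T_l$ and $T$ be the generators of the incoming parton, of particle $l$ and of the adjoint representation, and let $T_f=\sum_lT_l$. Color conservation reads
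\be
\label{cons}
T_f^c\,H_j^b=H_j^b\,T_R^c+H_j^a\,(T^c)_{ab}\, .
\ee
With traces running over colors and spins, we define
\be
\label{Fdef}
{\cal N}=\tr\big(H_j^{a\dagger}H_j^a\big)\, ,\qquad F_l=\frac{2}{\cal N}\tr\big(H_j^{a\dagger}\,T_l^c\,H_j^a\,T_R^c\big)\, .
\ee

Written in coordinate space, as done for $n=1$ in Ref.~\cite{MPP}, the spectrum found under the two assumptions recalled in the introduction is~\cite{JPW}
\be
\label{known}
x\frac{\dd I}{\dd x}\bigg|_{\rm known}=\frac{\alpha_s}{\pi^2}\sum_lF_l\int\frac{\dd^2\zvec}{z^2}\,\cos(\kvec_l\cdot\zvec)\,w_l(z)\,\big[1-S(z)\big]\, .
\ee
Here $\kvec_l=x\Kvec_l/x_l$, $\tilde m_l=xm_l/x_l$ and $w_l=\tilde m_lz\,{\rm K}_1(\tilde m_lz)$, with ${\rm K}_\nu$ the modified Bessel function ($w_l=1$ for a massless particle). For $xK\ll Q_s$ it reduces to the rule conjectured in Ref.~\cite{PK},
\be
\label{LL}
x\frac{\dd I}{\dd x}\simeq\sum_{R'}P_{R'}\,(C_R+C_{R'}-N_c)\,\frac{\alpha_s}{\pi}\log\left(\frac{Q_s^2}{x^2K^2}\right)\, ,
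\ee
where $P_{R'}=\tr(H_j^{a\dagger}\,\Pi_{R'}H_j^a)/{\cal N}$ and $\Pi_{R'}$ projects the final state on the representation $R'$.

\subsection{Radiation amplitude}

Consider first the $1\to n$ amplitude in any external field which carries a plus momentum much smaller than $E$ and transverse momenta much smaller than $K$. During the time $\thard$ the hard partons stay within a distance $\sim1/K$ of some line $\yvec=\bvec$. In the Fock-Schwinger gauge attached to this line, the potential is a series in the field strength and its gradients. The term without field strength vanishes, because the transition requires an energy $1/\thard$. The leading term has one insertion of the electric field ${\cal F}_j=\partial_jA^-+D_tA^j$, and its coefficient is the on-shell amplitude $H_j^a$, up to a normalization which cancels in the spectrum. Each further insertion or gradient costs a power of $1/K$. Long before and after the transition, the partons move on straight lines and only collect Wilson lines. Undoing the gauge transformation we obtain
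\be
\label{TMD}
{\cal M}=\int\dd^2\bvec\,e^{-i\qvec\cdot\bvec}\int\dd t\,e^{it/\thard}\;V_f\,H_j^a\,{\cal F}_j^a(t,\bvec)\,V_R\, ,
\ee
where $V_R$ is the Wilson line of the incoming parton up to the point $(t,\bvec)$, and $V_f$ is the product of the Wilson lines leaving this point along the final trajectories. This is the standard leading-power form of the amplitude~\cite{DMXY,BKK}.

Let $U(\bvec;t_2,t_1)={\rm P}\exp\, i\int_{t_1}^{t_2}\dd t\,A(t,\bvec)$ and $U(\bvec)=U(\bvec;L,0)$, with a subscript $R$, $f$ or $A$ (adjoint) for the representation. In the target field alone, \eq{TMD} is the Fourier transform of
\be
\label{born}
{\cal B}(\bvec)=U_f(\bvec)\,H_j^a\,{\cal E}_j^a(\bvec)\, ,\qquad{\cal E}_j^a(\bvec)=\int_0^L\dd t\,\big[U_A^\dagger(\bvec;t,0)\,\partial_jA(t,\bvec)\big]^a\, .
\ee
We used $L\ll\thard$, and \eq{cons} to move $U_R$ through $H$.

The amplitude to emit one more gluon is the first-order variation of \eq{TMD} when the (conjugate) wave of the outgoing gluon is added to the target field. For $t>L$ this wave is a plane wave of color $c$ and momentum $\kvec$. Since $\tf\gg L$, it crosses the medium at fixed transverse position $\zvec$. For $t<0$ it is thus a superposition of plane waves of color $d$ and momentum $\kvec'$, with the weight
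\be
\int\dd^2\zvec\,e^{-i\kvec\cdot\zvec}\,U_A^{cd}(\zvec)\int\frac{\dd^2\kvec'}{(2\pi)^2}\,e^{i\kvec'\cdot\zvec}\, .
\ee
Each plane wave varies as $\exp(i\omega y^-+i\kvec'^2t/2\omega-i\kvec'\cdot\yvec)$. For a transverse polarization ${\boldsymbol\varepsilon}$, its minus component is ${\boldsymbol\varepsilon}\cdot\kvec'/\omega$ and its electric field is $i{\boldsymbol\varepsilon}\cdot(\kvec'^2\evec_j-2\kvec'k'_j)/2\omega$, where $\evec_j$ is the unit vector along the axis $j$. We drop the common factor $g\,{\boldsymbol\varepsilon}$. The variations of $V_R$, of the line $l$ in $V_f$, and of ${\cal F}_j$ at $t<0$ then give
\begin{align}
i\int_{-\infty}^0\dd t\,\frac{\kvec'}{\omega}\,e^{i\kvec'^2t/2\omega}&=2\fvec(\kvec')\, , &\fvec(\kvec)&=\frac{\kvec}{\kvec^2}\, ,\\
i\int_0^\infty\dd t\,\frac{\kvec-\kvec_l}{\omega}\,e^{i[(\kvec-\kvec_l)^2+\tilde m_l^2]t/2\omega}&=-2\fvec_l(\kvec)\, , &\fvec_l(\kvec)&=\frac{\kvec-\kvec_l}{(\kvec-\kvec_l)^2+\tilde m_l^2}\, ,\\
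i\int_{-\infty}^0\dd t\,\frac{\kvec'^2\evec_j-2\kvec'k'_j}{2\omega}\,e^{i(\kvec'^2+\epsilon^2)t/2\omega}&=2\hvec_j(\kvec')\, , &\hvec_j(\kvec)&=\frac{\frac12\kvec^2\evec_j-\kvec\,k_j}{\kvec^2+\epsilon^2}\, ,
\end{align}
where $\epsilon^2\equiv xM^2$. In the same way, the variation of ${\cal F}_j$ at $t>L$ gives $-2\hvec_j(\kvec)$. The color factors of the last two contributions are $U_f(\bvec)H_j^d$ and $H_j^cU_R(\bvec)=U_A^{cd}(\bvec)U_f(\bvec)H_j^d$, respectively.

Two types of terms have been left out:
\begin{itemize}
\item[(i)] Those where the wave is inserted at $0<t<L$. They are suppressed by $L/\tf$. In particular the electric field of the wave has no term $\propto\delta(t)$ when $L\to0$, since $D_tA^j$ is finite by the equation of motion.
\item[(ii)] Those where the transition is driven by another component of the field strength of the wave. The components ${\cal F}^{+-}$ and ${\cal F}^{12}$ are of order $k$ and couple with one more power of the velocity $K/E$. The component ${\cal F}^{+j}$ is of order $\omega$ and couples with two. After the time integral they give $xKk/(k^2+\epsilon^2)\lesssim\sqrt x$ and $x^2K^2/(k^2+\epsilon^2)\lesssim x$, in units where the retained terms are of order one.
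\end{itemize}

The radiation amplitude is therefore $2g\int\dd^2\bvec\,\dd^2\zvec\,e^{-i\qvec\cdot\bvec-i\kvec\cdot\zvec}\,{\boldsymbol\varepsilon}\cdot\Avec^c(\bvec,\zvec)$, with
\begin{align}
\label{amp}
\Avec^c(\bvec,\zvec)={}&\fvec(\zvec-\bvec)\,U_A^{cd}(\zvec)\,{\cal B}(\bvec)\,T_R^d-\sum_l\fvec_l(\zvec-\bvec)\,T_l^c\,{\cal B}(\bvec)\nonumber\\
&+\hvec_j(\zvec-\bvec)\,\big[U_A(\zvec)-U_A(\bvec)\big]^{cd}\,U_f(\bvec)\,H_j^d\, .
\end{align}
In coordinate space the kernels are
\be
\label{kernels}
\fvec=\frac{i\,\hat\zvec}{2\pi z}\, ,\qquad\fvec_l=e^{i\kvec_l\cdot\zvec}\,w_l\,\fvec\, ,\qquad\hvec_j=u(\epsilon z)\,\frac{2\hat\zvec\,\hat z_j-\evec_j}{2\pi z^2}\, ,
\ee
where $\hat\zvec=\zvec/z$, and $u(y)=\frac12y^2{\rm K}_2(y)$ decreases from $1$ to $0$. The second line of \eq{amp} has the structure found in Refs.~\cite{BT,CISY}. It matters when $\tf\lesssim\thard$.

We finally integrate over $\kvec$, which sets $\zvec$ equal in the amplitude and its conjugate, and over $\qvec$ with a weight $\theta(\qvec)$. Before the dilute subtraction, the number of gluons per event is given by
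\be
\label{ratio}
x\frac{\dd I}{\dd x}\bigg|_{\rm target}=4\alpha_s\,\frac{\int\dd^2\rvec\,\Theta(\rvec)\int\dd^2\zvec\,\ave{\tr\Avec^{c\dagger}({\boldsymbol0},\zvec)\cdot\Avec^c(\rvec,\zvec)}}{\int\dd^2\rvec\,\Theta(\rvec)\,\ave{\tr{\cal B}^\dagger({\boldsymbol0})\,{\cal B}(\rvec)}}\, ,
\ee
where $\Theta(\rvec)=\int\frac{\dd^2\qvec}{(2\pi)^2}\,e^{-i\qvec\cdot\rvec}\,\theta(\qvec)$.

\section{Spectrum integrated over the imbalance}
\label{sec:int}

In this section $\theta(\qvec)$ is isotropic, equal to $1$ at small $|\qvec|$, and falls smoothly to zero at $|\qvec|\sim Q$, with $Q_s\ll Q\ll K$. We consider $xK\ll Q$, which includes the whole region $xK\lesssim Q_s$ where the induced spectrum is sizable. By leading power we mean that positive powers of $x$, $Q_s/Q$ and $Q/K$, possibly multiplied by logarithms, are neglected.

\subsection{Medium average}

The function $\Theta$ has unit integral and confines $r$ to $r\lesssim1/Q$. We split the numerator and the denominator of \eq{ratio} into a part linear in the density and a remainder. The linear parts define the dilute target. In the denominator the linear part is ${\cal N}G/2$, with
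\be
\label{G}
G=\int\dd^2\rvec\,\Theta(\rvec)\,\nabla^2\Gamma=\frac{L}{N_c\lambda_g}\int\dd^2\ellvec\,\theta(\ellvec)\,\ellvec^2V(\ellvec)\simeq\frac{L\mu^2}{N_c\lambda_g}\log\frac{Q^2}{\mu^2}\, .
\ee
The remainder of the denominator is of relative order $\Gamma(1/Q)\sim Q_s^2/Q^2$, as can be seen from its exact expression \eq{Phi} below. The induced spectrum is thus the remainder of the numerator divided by ${\cal N}G/2$.

In this remainder, the only factor which is singular at $r\to0$ is the contraction of the two hard exchanges with each other, $\partial_j\partial_{j'}\Gamma(r)$. The weight $\Theta$ turns it into $\delta_{jj'}G/2$. Everywhere else we may set $\rvec={\boldsymbol0}$. This replacement fails only for $z\lesssim1/Q$. That region is power suppressed, because the subtracted integrand obtained below is bounded, up to logarithms, at $z\to0$.

At $\rvec={\boldsymbol0}$ the unitary factor $U_A({\boldsymbol0})U_f({\boldsymbol0})$ can be pulled out of \eq{amp} and drops from the cross section. We are left with
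\be
\label{amp0}
\Avec^c\to{\cal E}_j^a\Big[\fvec\,W^{cd}H_j^aT_R^d-\sum_l\fvec_l\,T_l^cH_j^a\Big]+\hvec_j\,(W-1)^{ca}H_j^a\, ,
\ee
where $W=U_A^\dagger({\boldsymbol0})U_A(\zvec)$ is a real orthogonal matrix.

To average over the medium, introduce the rotated field $\tilde A(t,\yvec)=U_A^\dagger({\boldsymbol0};t,0)A(t,\yvec)$. The rotation at time $t$ depends only on earlier time slices. Different slices are independent, and the distribution of each is invariant under global color rotations. Hence $\tilde A$ has the same Gaussian distribution \eq{gauss} as $A$. In terms of $\tilde A$,
\be
{\cal E}_j^a=\int_0^L\dd t\,\partial_j\tilde A^a(t,{\boldsymbol0})\, ,\qquad W={\rm P}\exp\,i\int_0^L\dd t\,B^a(t)\,T^a\, ,\qquad B(t)=\tilde A(t,\zvec)-\tilde A(t,{\boldsymbol0})\, .
\ee
(Commutators of fields within one slice have zero mean and vanish in the continuum limit.) From \eq{gauss},
\be
\ave{B^a(t)B^b(t')}=\delta^{ab}\,\delta(t-t')\,\frac{2\Gamma(z)}{L}\, ,\qquad\ave{{\cal E}_j^a\,B^b(t)}=\delta^{ab}\,\frac{\partial_j\Gamma(z)}{L}\, .
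\ee
Inserting $\exp(\eta_j^a{\cal E}_j^a)$ in a Gaussian average produces a factor $e^{G\eta^2/4}$ and shifts $B^a$ by $\eta_j^a\partial_j\Gamma/L$. Each slice of $W$ then averages to $1+(i\eta_j^a\partial_j\Gamma\,T^a-N_c\Gamma)\,\dd t/L$, so that
\be
\ave{e^{\eta_j^a{\cal E}_j^a}\,W}=e^{G\eta^2/4}\,S(z)\,\exp\big(i\eta_j^a\,\partial_j\Gamma\,T^a\big)\, .
\ee
Expanding in $\eta$ gives all the averages we need, exactly in $N_c$ and in the opacity:
\begin{align}
\ave{W}&=S\, ,\qquad\ave{{\cal E}_j^a\,W}=i\,\partial_j\Gamma\,S\,T^a\, ,\label{av1}\\
\ave{{\cal E}_j^a\,{\cal E}_{j'}^b\,W}&=\frac S2\left[G\,\delta^{ab}\delta_{jj'}-\partial_j\Gamma\,\partial_{j'}\Gamma\,\{T^a,T^b\}\right]\, .\label{av2}
\end{align}

\subsection{Medium-induced coherent radiation spectrum}

We now square \eq{amp0}, divide by ${\cal N}G/2$, and write each contribution to \eq{ratio} in the form $(\alpha_s/\pi^2)\int\dd^2\zvec\,{\cal I}$. A prime denotes a derivative with respect to $z$.

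The squares of the initial-state and final-state emission terms do not contain $W$, and cancel in the dilute subtraction. Their interference follows from \eq{av2},
\be
\label{I1}
{\cal I}_1=-\sum_l\frac{\cos(\kvec_l\cdot\zvec)\,w_l}{z^2}\;S\left[F_l-2\,\hat z_j\hat z_{j'}D_l^{jj'}\,\frac{\Gamma'^2}{G}\right]\, .
\ee
It involves the new color tensor
\be
\label{Ddef}
D_l^{jj'}=\frac1{\cal N}\tr\big(H_{j'}^{b\dagger}\,T_l^c\,H_j^a\,T_R^d\big)\,\{T^a,T^b\}_{cd}\, ,\qquad D_l\equiv D_l^{jj}\, ,
\ee
which is hermitian in $jj'$.

For the square of the last term of \eq{amp0} we use $\hvec_j\cdot\hvec_{j'}=\delta_{jj'}u^2/(4\pi^2z^4)$ and $\ave{(W-1)^{\rm T}(W-1)}=2(1-S)$, which give
\be
\label{I2}
{\cal I}_2=\frac{4u^2\,(1-S)}{G\,z^4}\, .
\ee
Its interference with the other two terms is confined to $z\lesssim1/\epsilon$. There $|\kvec_l|z$ and $\tilde m_lz$ are at most of order $\sqrt x$, and we may set $\fvec_l=\fvec$. With \eq{av1} and $(T^a)_{bc}=(T^c)_{ab}$, the color average is
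\begin{align}
&\ave{{\cal E}_j^a\,(W-1)^{cb}\,\tr\big[H_{j'}^{b\dagger}\big(W^{cd}H_j^aT_R^d-T_f^cH_j^a\big)\big]}\nonumber\\
&\qquad=i\,\partial_j\Gamma\,S\,(T^c)_{ab}\tr\big[H_{j'}^{b\dagger}\big(T_f^cH_j^a-H_j^aT_R^c\big)\big]=iN_c\,\partial_j\Gamma\,S\,\tr\big(H_{j'}^{b\dagger}H_j^b\big)\, ,
\end{align}
where the last step uses \eq{cons}. We multiply by $\hvec_{j'}\cdot\fvec=iu\hat z_{j'}/(4\pi^2z^3)$, add the complex conjugate and average over the direction of $\zvec$. Since $S'=-N_c\Gamma'S$, the result is
\be
\label{I3}
{\cal I}_3=\frac{2u\,S'}{G\,z^3}\, .
\ee

In the dilute limit, $S\to1$ and $\Gamma'^2/G\to0$ in \eq{I1}, whereas $S\to1-N_c\Gamma$ in \eq{I2} and \eq{I3}. After subtraction ${\cal I}_2+{\cal I}_3$ becomes $(2uz\sigma'-4u^2\sigma)/(Gz^4)$, with $\sigma=S-1+N_c\Gamma$. Integrating the term in $\sigma'$ by parts, we arrive at
\be
\label{main}
\boxed{\begin{aligned}
x\frac{\dd I}{\dd x}={}&\frac{\alpha_s}{\pi^2}\sum_l\int\frac{\dd^2\zvec}{z^2}\,\cos(\kvec_l\cdot\zvec)\,w_l\left[F_l\,(1-S)+2\,\hat z_j\hat z_{j'}D_l^{jj'}\,\frac{\Gamma'^2}{G}\,S\right]\\
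&+\frac{2\alpha_s}{\pi G}\int_0^\infty\frac{\dd z}{z^3}\;p(\epsilon z)\,\big(S-1+N_c\Gamma\big)
\end{aligned}}
\ee
where
\be
p(y)=4u(y)\,[1-u(y)]+y^3\,{\rm K}_1(y)\geq0\, .
\ee
Several remarks are in order:
\begin{itemize}
\item[(i)] The term in $F_l$ is \eq{known}. We call the term in $D_l$ the exchange term. It has a finite limit at $x\to0$. If the hard process is insensitive to the linear polarization of the target gluon, or if $\kvec_l={\boldsymbol0}$, then $2\hat z_j\hat z_{j'}D_l^{jj'}$ may be replaced by $D_l$.

\item[(ii)] The second line depends on the hard process only through $M$. It is bounded uniformly in $x$. Indeed $0\leq\sigma\leq N_c\Gamma$, and $\Gamma\leq Gz^2/4$ up to power corrections because $1-J_0(\ell z)\leq\ell^2z^2/4$. The Mellin transforms of ${\rm K}_2$ and ${\rm K}_2^2$ give $\int_0^\infty\dd y\,u(1-u)/y=5/12$, and $\int_0^\infty\dd y\,y^2{\rm K}_1=2$. Hence $\int_0^\infty\dd y\,p/y=11/3$ and
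\be
0\leq\mbox{second line of \eq{main}}\leq\frac{11}{6}\,\frac{N_c\alpha_s}{\pi}\, .
\ee
For $xM^2\gg Q_s^2$ we have $\sigma\simeq(N_c\Gamma)^2/2$, and the second line falls as $Q_s^2/(xM^2)$ up to logarithms. Together with (i), this shows that the logarithm \eq{LL} of the integrated spectrum holds down to arbitrarily small $x$, as long as $\tf\gg L$.

\item[(iii)] A window $Q_1<|\qvec|<Q_2$, with $Q_1\gg Q_s$, is the difference of two weights $\theta$. In the numerator of \eq{ratio} only the term in $F_l$ is proportional to $G$, and the other two do not depend on $Q$. They cancel in the difference, which leaves exactly \eq{known}. Thus for $Q_s\ll|\qvec|\ll K$ the known spectrum holds without any condition on $\tf/\thard$. This confirms, in that range of $\qvec$, an expectation stated in Ref.~\cite{PK}.

\item[(iv)] A fully inclusive cross section is obtained by adding the region $|\qvec|>Q$, where \eq{known} applies~\cite{JPW}. To logarithmic accuracy in $G$, this amounts to setting $Q\sim K$.
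\end{itemize}

\subsection{Checks}

We have compared the above expressions with three known results.

\subsubsection*{three-point function}

For $q\to q\gamma$ we have $H^a\propto t^a$, the fundamental generator, and ${\cal B}\propto\partial_jU_F$. The average in \eq{I1} must then be $\partial_{\bvec}\cdot\partial_{\bvec'}$, at $\bvec=\bvec'$, of the Gaussian quark-gluon-antiquark correlator (see Ref.~\cite{MPP}),
\be
\exp\Big\{-\tfrac{N_c}{2}\big[\Gamma(\bvec-\zvec)+\Gamma(\bvec'-\zvec)\big]-\big(C_F-\tfrac{N_c}{2}\big)\,\Gamma(\bvec-\bvec')\Big\}\, .
\ee
Multiplying this derivative by $2/G$ gives $S\,[2C_F-N_c+N_c^2\Gamma'^2/(2G)]$. This agrees with \eq{I1} and with the value $D=-N_c^2/2$ derived below.

\subsubsection*{dipole calculation of $g\to q\bar q$}

Ref.~\cite{LM} sums all time orderings at large $N_c$, for a pair of size ${\boldsymbol d}$ and with $S=s^2=e^{-Q_s^2z^2/4}$, that is, $G=Q_s^2/N_c$. For $\tf\gg\thard$, the interference term in Eq.~(24) of that paper is proportional to
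\be
\label{LMcheck}
s^2(\zvec)+s^2(\zvec-{\boldsymbol d}/2)-2\,s(\zvec)\,s({\boldsymbol d}/2)\,s(\zvec-{\boldsymbol d}/2)\simeq\frac{Q_s^2d^2}{16}\;S\left[1+\frac{Q_s^2z^2}{8}\right]\, ,
\ee
where we expanded to order $d^2$ and averaged over the direction of ${\boldsymbol d}$. The bracket is that of \eq{I1} divided by $N_c$, for $F=N_c$ and $D=-N_c^2/2$. Only its first term, which gives the logarithm, is kept in Ref.~\cite{LM}. For $\tf\ll\thard$, the same expansion of Eq.~(27) of that paper gives in addition $(2zS'-4S)/(Gz^4)$. This is the $S$-dependent part of ${\cal I}_2+{\cal I}_3$ at $u=1$.

\subsubsection*{gluon splitting function}

The intermediate regime $\tf\sim\thard$ can be tested in a weak, uniform electric field, where $W-1=iz_{j'}{\cal E}_{j'}^aT^a$. For $|\kvec|\gg xK$, \eq{amp0} becomes in momentum space
\be
-(T^c)_{ab}\,H_j^a\,{\cal E}_{j'}^b\left[\delta_{jj'}\,\fvec+\partial\hvec_j/\partial k_{j'}\right]\, .
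\ee
Take $\kvec$ along the first axis and let $\zeta=\kvec^2/(\kvec^2+\epsilon^2)$. The non-zero components of the bracket are $1-\zeta+\zeta^2$, $1-\zeta$, $\zeta(1-\zeta)$ and $-\zeta$, each divided by $|\kvec|$. Their squares add up to $2[1-\zeta(1-\zeta)]^2/\kvec^2$. This reproduces the splitting function of the target gluon, $P_{gg}(\zeta)=2N_c[1-\zeta(1-\zeta)]^2/[\zeta(1-\zeta)]$, for all $\zeta$.

\subsection{Physical interpretation}

\subsubsection*{origin of the exchange term}

In the first term of \eq{av2}, the hard gluons of the amplitude and of its conjugate come from the same center. In the second term they come from two different centers, each of which also scatters the radiated gluon. Both terms first contribute to the induced radiation at second order in the density, and both have two hard vertices. Their ratio therefore contains no power of $1/K$. The second term only lacks the Coulomb logarithm \eq{G}, since its hard gluons have transverse momenta of order $Q_s$.

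This mechanism requires the hard process to be coherent over the two centers. To see this, let $L\gtrsim\thard$, keeping $L\ll\tf$ and $x\lesssim Q_s/K$. The hard partons then still move by much less than $1/Q_s$ inside the medium, and the only change in the first line of \eq{amp} is that ${\cal E}$ retains the phase $e^{it/\thard}$ of \eq{TMD}. The shift of $B$ now depends on $t$, and $\frac12\{T^a,T^b\}$ in \eq{av2} is replaced by $\phi\,T^aT^b+\phi^*\,T^bT^a$, with $\phi=L^{-2}\int_{t>t'}\dd t\,\dd t'\,e^{i(t-t')/\thard}$. The commutator multiplies the imaginary part of a spin-summed tree-level trace, which vanishes. The exchange term is thus multiplied by
\be
2\,{\rm Re}\,\phi=\left[\frac{\sin(L/2\thard)}{L/2\thard}\right]^2\, .
\ee
It disappears for $\thard\ll L$, and is fully present in the high-energy limit.

The exchange term is a genuine energy shift, and not a change in normalization. For $xM^2\gg Q_s^2$, the only medium-dependent virtual correction is that where the gluon leaves the incoming parton, crosses the medium, and is absorbed by a final particle. The absorption vertex is minus the adjoint of the emission vertex. At $\rvec={\boldsymbol0}$ this correction therefore equals $-{\cal I}_1$, and the number of events is conserved.

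\subsubsection*{color factor}

The sum of the $D_l$ depends only on Casimir charges. View $H_j$ as a map defined on $R\otimes{\bf8}$. Then \eq{cons} reads $T_fH_j=H_j(T_R+T)$, and $Y\equiv T_R^aT^a$ equals $(C_{R'}-C_R-N_c)/2$ on the representation $R'$. Using $(T^aT^b)_{cd}=(T^cT^d)_{ab}$, we find that $\sum_lD_l$ is the average, with the weight $H_j^\dagger H_j/{\cal N}$, of
\be
(T_R+T)^c\,T_R^d\,\{T^c,T^d\}=\left(2Y^2+\tfrac12N_cY\right)+\tfrac32N_cY=2Y(Y+N_c)\, .
\ee
The first bracket follows from $f^{cde}T_R^cT_R^d=\frac i2N_cT_R^e$, and the next term from $T^cT^dT^c=\frac12N_cT^d$. Similarly $\sum_lF_l$ is the average of $2(C_R+Y)$. Hence
\be
\label{rules}
\sum_lF_l=\sum_{R'}P_{R'}\,(C_R+C_{R'}-N_c)\, ,\qquad\sum_lD_l=\frac12\sum_{R'}P_{R'}\left[(C_{R'}-C_R)^2-N_c^2\right]\, .
\ee
Both sums vanish for $g\to{\rm singlet}$, as they should. For $R'=R$ the second one equals $-N_c^2/2$, for quarks and gluons alike.

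\subsubsection*{average energy loss}

For $L\gg\lambda_g$ we have $N_c\Gamma\simeq Q_s^2z^2/4$ in the region $z\sim1/Q_s$, up to relative corrections of order $1/\log(Q_s^2/\mu^2)$. In this approximation
\be
\label{rho}
\frac{\Gamma'^2}{G}=\rho\,\frac{Q_s^2z^2}{4N_c}\, ,\qquad\rho\equiv\frac{Q_s^2}{N_cG}\simeq\frac{\log(Q_s^2/\mu^2)}{\log(Q^2/\mu^2)}\, .
\ee
Consider massless particles and a process insensitive to linear polarization. For $xM^2\gg Q_s^2$, the spectrum \eq{main} becomes
\be
\label{harmonic}
x\frac{\dd I}{\dd x}=\frac{\alpha_s}{\pi}\sum_l\left[F_l\,{\rm E}_1(v_l)+\rho\,\frac{D_l}{N_c}\,e^{-v_l}\right]\, ,\qquad v_l=\frac{x^2\Kvec_l^2}{x_l^2\,Q_s^2}\, ,
\ee
with ${\rm E}_1(v)=\int_v^\infty\dd v'\,e^{-v'}/v'$. The second line of \eq{main} contributes to $\Delta E/E$ only at order $Q_s^2/M^2$, up to logarithms. Integrating over $x$ we thus obtain
\be
\label{loss}
\frac{\Delta E}{E}=\frac{\alpha_sQ_s}{\sqrt\pi}\sum_l\frac{x_l}{|\Kvec_l|}\left[F_l+\rho\,\frac{D_l}{2N_c}\right]\, .
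\ee
The average loss comes from $x\sim Q_s/K$, where the logarithm \eq{LL} is not large. This is why a non-logarithmic term can compete with it. A mass changes only the factor $x_l/|\Kvec_l|$, since $\int\dd x\,J_0(|\kvec_l|z)\,w_l$ is proportional to $1/z$ in all cases.

For a single colored final particle, \eq{rules} gives
\be
\frac{\Delta E}{\Delta E_{\rm known}}=1-\frac\rho4\quad(g\to{\rm compact\ octet})\, ,\qquad\frac{\Delta E}{\Delta E_{\rm known}}=1+\rho\,\frac{N_c^2}{4}\quad(q\to q\gamma)\, .
\ee
In the second case $\Delta E_{\rm known}$ is negative and proportional to $1/N_c$, and coherent radiation in Compton-like processes has accordingly been considered small~\cite{ANP}. For $\thard\gg L$ and after integration over the imbalance, the energy gain is in fact of order $\rho N_c$.

\subsubsection*{the $q\to qg$ process}

Let the final gluon have color $e$ and energy fraction $\xh$, and let $\xb=1-\xh$. At first order in $\qvec$, the Gunion-Bertsch amplitude~\cite{GB} used in Ref.~\cite{PK} is insensitive to linear polarization and has the color structure $H^a\propto t^at^e-\xb\,t^et^a$. The final color probabilities are in the ratio
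\be
P_{\bf3}:P_{\bar{\bf6}}:P_{\bf15}=\big(2\xb C_F+1/N_c\big)^2\,:\,\tfrac12(N_c-2)(N_c+1)\,:\,\tfrac12(N_c+2)(N_c-1)\, ,
\ee
and the three representations have $C_{R'}-C_F=0$, $N_c-1$ and $N_c+1$. The quark coefficients follow from $(T^aT^b)_{cd}\,t^c=[t^a,[t^b,t^d]]$ and the Fierz identity, and the gluon coefficients then follow from \eq{rules}. With $\Delta=N_c^2(1+\xb^2)-\xh^2$,
\begin{align}
F_q&=\frac{N_c\xh^2}{\Delta}-\frac1{N_c}\, , &F_g&=\frac{N_c\,(N_c^2-\xh^2)}{\Delta}\, ,\\
D_q&=\frac{N_c^2\,(1+\xb^2)}{2\Delta}\, , &D_g&=\frac{N_c^2\,(2\xh-N_c^2\xb^2)}{2\Delta}\, .
\end{align}
At large $N_c$ only the gluon terms survive, and \eq{harmonic} reads
\be
\label{qqg}
x\frac{\dd I}{\dd x}\bigg|_{q\to qg}=\frac{N_c\alpha_s}{\pi}\left[\kappa\,{\rm E}_1(v_g)-\frac\rho2\,(1-\kappa)\,e^{-v_g}\right]\, ,\qquad\kappa=\frac1{1+\xb^2}\, .
\ee
Here $\kappa$ is the factor of Ref.~\cite{PK} at $|\qvec|\ll K$, equal to $4/5$ for $\xh=1/2$. The triplet pairs, produced with probability $1-\kappa$, do not contribute to the logarithm, but they do contribute to the spectrum at leading order in $N_c$.

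\section{Spectrum at fixed imbalance}
\label{sec:fixed}

We now take $\Theta(\rvec)\propto e^{-i\qvec\cdot\rvec}$ in \eq{ratio}, with any non-zero $|\qvec|\ll K$. The amplitude \eq{amp} still gives the complete leading-power spectrum. Here we only extract the coefficient of $\log(1/x^2)$ at $xK\ll|\qvec|,\,Q_s$.

\subsection{Color probabilities}

The probability $P_{R'}(\qvec)$ for the final state to be in the representation $R'$ is proportional to the Fourier transform of $\Phi_{R'}(\rvec)=\ave{\tr{\cal B}^\dagger({\boldsymbol0})\,\Pi_{R'}\,{\cal B}(\rvec)}$. There are two ways to contract the hard exchanges.

If they are contracted with each other, at a time $\xi L$, they give a factor $\partial_j\partial_{j'}\Gamma$. The dipole formed by the amplitude and its conjugate has the charge $C_R$ before this time and $C_{R'}$ after it.

Otherwise each exchange is contracted with the Wilson line on the opposite side. Suppose that the vertex in the amplitude comes first. It produces $i\,\partial_j\Gamma\,{\cal J}_j/L$, with ${\cal J}_j=H_j^aT_R^a$. By \eq{cons} we have $T_f{\cal J}_j={\cal J}_jT_R$, so the dipole keeps the charge $C_R$. The second vertex produces $i\,\partial_{j'}\Gamma\,{\cal J}_{j'}^\dagger/L$. The other ordering gives the same factors, and the two time integrals together give $L^2$. Altogether,
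\begin{align}
\label{Phi}
\Phi_{R'}(\rvec)={}&\partial_j\partial_{j'}\Gamma\;\tr\big(H_{j'}^{a\dagger}\,\Pi_{R'}H_j^a\big)\int_0^1\dd\xi\,e^{-[\xi C_R+(1-\xi)C_{R'}]\Gamma}\nonumber\\
&-\partial_j\Gamma\,\partial_{j'}\Gamma\;\tr\big({\cal J}_{j'}^\dagger\,\Pi_{R'}{\cal J}_j\big)\,e^{-C_R\Gamma}\, .
\end{align}
For two final partons, \eq{Phi} is a combination of the known Gaussian gluon distributions~\cite{DMXY,CKS}. We denote by $P^0_{R'}(\qvec)$ the dilute limit of $P_{R'}(\qvec)$.

\subsection{Leading logarithm}

In \eq{ratio}, a logarithm of $x$ can only arise from the range $r,\,1/Q_s\ll z\ll1/(xK)$, and requires an integrand falling as $1/z^2$. In units of $(\alpha_s/\pi)\log(1/x^2)$, the contributions are the following:
\begin{itemize}
\item[(i)] Terms containing $\hvec_j$ fall at least as $1/z^3$, and the square of the initial-state term does not depend on $x$. Neither contributes.
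\item[(ii)] In the square of the final-state term, $\fvec_l\simeq\fvec$ throughout the logarithmic range, and the color factor is $T_f^2=C_{R'}$. This gives $\sum P_{R'}(\qvec)\,C_{R'}$ for the nucleus and $\sum P^0_{R'}(\qvec)\,C_{R'}$ for the dilute target. The collinear region $z\gg1/(xK)$ gives a multiple of $T_l^2$, which is the same for both targets.
\item[(iii)] The interference contains one factor $U_A(\zvec)$. In the nucleus, its average far from the hard partons is exponentially small in $L/\lambda_g$. In the dilute target it must be set to $1$, since the two hard exchanges already make up one power of the density. By \eq{rules}, the dilute target receives $-\sum P^0_{R'}(\qvec)\,(C_R+C_{R'}-N_c)$.
\end{itemize}
Unlike at large imbalance, purely final-state radiation does not cancel between the two targets. What cancels is $P^0_{R'}$, between (ii) and (iii). We obtain
\be
\label{fixed}
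x\frac{\dd I}{\dd x}\bigg|_{\qvec}=\sum_{R'}P_{R'}(\qvec)\,(C_R+C_{R'}-N_c)\,\frac{\alpha_s}{\pi}\log\left(\frac{Q_s^2}{x^2K^2}\right)+\ldots\, ,
\ee
where the dots stand for terms which remain finite when $x\to0$ at fixed $\qvec$. The rule \eq{LL} thus extends to small imbalance, provided the color probabilities are those in the nucleus, as given by \eq{Phi}.

As an illustration, consider again $q\to qg$. The triplet component of $H^a$ is proportional to $t^et^a$, and \eq{Phi} gives $\Phi_{\bf3}\propto-\nabla^2e^{-C_F\Gamma}$. Its Fourier transform vanishes as $\qvec^2$. For $\bar{\bf6}$ and ${\bf15}$ we have $\Phi_{R'}\propto\varphi(\Gamma)\,\nabla^2\Gamma$, where $\varphi$ is the $\xi$-integral in \eq{Phi}. Its Fourier transform at $\qvec={\boldsymbol0}$ is $-\int\dd^2\rvec\,\Gamma'^2\,\dd\varphi/\dd\Gamma$, which is positive. Triplet pairs are therefore absent at vanishing imbalance.

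At large $N_c$, the color factor in \eq{fixed} is $N_c\,\kappa(\qvec)$ with $\kappa(\qvec)=1-P_{\bf3}(\qvec)$. For $|\qvec|\lesssim Q_s$ we may use $N_c\Gamma\simeq Q_s^2r^2/4$. With $\tau=2\qvec^2/Q_s^2$, the triplet and non-triplet weights are then $\xb^2\,\tau e^{-\tau}$ and $\frac12[{\rm E}_1(\tau/3)-{\rm E}_1(\tau)]$, so that
\be
\kappa(\qvec)=\left[1+\frac{2\,\xb^2\,\tau\,e^{-\tau}}{{\rm E}_1(\tau/3)-{\rm E}_1(\tau)}\right]^{-1}\, .
\ee
The two weights integrate over $\tau$ to $\xb^2$ and $1$, in agreement with \eq{qqg}. For $\xh=1/2$, the value $4/5$ therefore holds at $Q_s\ll|\qvec|\ll K$ and after integration over $\qvec$, whereas $\kappa(\qvec)\to1$ for $|\qvec|\ll Q_s$, whatever the energy sharing.

\end{document}
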